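\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\def\bbC{\mathbb{C}} \def\bbD{\mathbb{D}} \def\bbN{\mathbb{N}}
\def\bbQ{\mathbb{Q}} \def\bbZ{\mathbb{Z}}
\def\calA{\mathcal{A}} \def\calE{\mathcal{E}} \def\calF{\mathcal{F}}
\def\calG{\mathcal{G}} \def\calH{\mathcal{H}} \def\calL{\mathcal{L}}
\def\calO{\mathcal{O}} \def\calQ{\mathcal{Q}}
\def\bff{\mathbf{f}} \def\bfk{\mathbf{k}} \def\bfZ{\mathbf{Z}}
\def\ui{\mathbf{i}} \def\uj{\mathbf{j}}
\def\uk{\underline{\mathbf{k}}}
\def\tF{\widetilde{F}}
\def\dL{{}^\delta\!\mathcal{L}}
\def\rH{\mathrm{H}}
\def\Par{\mathrm{Par}} \def\Pol{\mathcal{P}ol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}

\title{Parity sheaves, Dynkin quivers and retractions}
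\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Maksimau's theorem that the parity sheaves
attached to a Dynkin quiver yield a basis of the positive part of the
quantum group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
All varieties are complex. Sheaves and cohomology groups have
coefficients in a fixed field $\bfk$ of arbitrary characteristic.

Let $\Gamma$ be a Dynkin quiver with vertex set $I$. For an $I$-graded
vector space $V$ of dimension $\nu\in\bbN I$, the group
$G_V=\prod_iGL(V_i)$ acts on the space $E_V$ of representations of
$\Gamma$ in $V$. Put $\calA=\bbZ[q,q^{-1}]$. Write $K_\nu$ for the split
Grothendieck group of the category $\Par_{G_V}(E_V)$ of equivariant
parity complexes, with $q$ acting by $[1]$, and put
$K(\Par)=\bigoplus_\nu K_\nu$. Let $_\calA\bff$ be Lusztig's integral
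form of the positive part $\bff$ of the quantum group of $\Gamma$.

The purpose of Section 2 is to reprove the main result of \cite{Ma1},
which is Theorem 1.2 there.

\begin{thm}\label{thm_main}
Lusztig's restriction functors preserve parity complexes and make
$K(\Par)$ an $\calA$-coalgebra. There is an isomorphism of
$\calA$-coalgebras $\beta_\calA\colon K(\Par)\to{}_\calA\bff$. Every orbit
carries a parity sheaf, and the images of these sheaves form an
$\calA$-basis of $_\calA\bff$.
\end{thm}

The proof in \cite{Ma1} identifies $E_V$ with a graded Nakajima variety,
invokes Nakajima's theorem on the cohomology of fibres, and reduces to
Lusztig's theorem in characteristic zero. One can avoid Nakajima
varieties if the fibres of Lusztig's maps $\pi_y$ have no odd
cohomology, see \cite[Conj.~1.3, Sec.~3.10]{Ma1}. This vanishing is now
known. McNamara \cite{Mc} derives it from the homological theory of
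KLR-algebras. Maksimau \cite{Ma2}, extending the work of Cerulli Irelli,
Esposito, Franzen and Reineke \cite{CEFR}, gives a geometric proof, and
Zhou \cite{Zh} constructs affine pavings with a case analysis in type $E$.

The shortest earlier route that we know goes through \cite{Ma2}. There
flags are viewed as submodules over an auxiliary algebra of global
dimension two. A series of $\Ext$-vanishing lemmas produces vector
bundles, which serve first to reduce to indecomposable representations
and then to cut out the diagonal of the fibre. To reach Theorem
\ref{thm_main} one still has to add the argument of \cite{Ma1}, with
the characteristic zero theorem.

We keep from \cite{CEFR,Ma2} the reduction to indecomposable
representations, and argue as follows.
\begin{itemize}
\item The fibre over an indecomposable representation is a
\emph{retract of a Zariski open subset} of a vector bundle over a flag
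variety. As the fibre is projective, its cohomology classes extend to
the whole bundle. So they have even degree.
\item The fibre over a decomposable representation is handled by
Lusztig's restriction formula, which is needed for the coproduct in any
case.
\item The same formula and a count of orbits give $\beta_\calA$.
\end{itemize}
The first point is the main simplification. The extension of classes by
a graph closure is a standard use of correspondences, but we have not
seen it applied to these fibres. The restriction formula and the
resolutions of orbit closures are due to Lusztig \cite{Lu} and Reineke
\cite{Re}, and we include their proofs. The last step adapts a familiar
argument, compare \cite[Ch.~13]{Lu} and \cite[Sec.~3]{KL}.

Besides the usual formalism of sheaves, we assume only the standard
facts (Q), (P1), (P2), (F1), (F2) stated below. We need no
Nakajima varieties, KLR-algebras, auxiliary algebras or decompositions of
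the diagonal. We use neither the decomposition theorem nor the
characteristic zero case of Theorem \ref{thm_main}.

Section 3 is a supplement, not used for Theorem \ref{thm_main}. It
contains a brief proof of the other theorem announced in \cite{Ma1},
the geometric construction of KLR-algebras over $\bfk$.

\section{Parity sheaves}

\subsection{Quivers}\label{subs_quiv}
Write $h_{i,j}$ for the number of arrows $i\to j$, and set
$i\cdot j=2\delta_{i,j}-h_{i,j}-h_{j,i}$ and $|\nu|=\sum_i\nu_i$. The
$G_V$-orbits in $E_V$ are denoted by $\calO_\lambda$,
$\lambda\in\Lambda_V$. We use Gabriel's theorem in the following form,
see \cite{Ri} or \cite[Sec.~2]{Re}.
\begin{itemize}
\item[(Q)] The indecomposable representations of $\Gamma$ correspond
bijectively to the positive roots by their dimension vectors. They can
be listed as $M_1,\dots,M_N$ so that $\End(M_s)=\bbC$ and
$$
\Hom(M_s,M_t)=0\ \text{ for }s<t,\qquad
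\Ext^1(M_t,M_s)=0\ \text{ for }s\leqslant t.
$$
\end{itemize}
Recall also that a representation without self-extensions has an open
orbit.

Let $Y_\nu$ be the set of words $y=(i_1^{(a_1)}\cdots i_m^{(a_m)})$ with
$a_s\in\bbN$ and $\sum_sa_si_s=\nu$. Zero exponents are allowed. Let $F_y$
be the variety of graded flags $\phi=(0=V^0\subset\dots\subset V^m=V)$ with
$\dim V^s/V^{s-1}=a_si_s$. It is a product of partial flag varieties. The
pairs $(x,\phi)\in E_V\times F_y$ such that $x$ preserves $\phi$ form a
vector bundle $\tF_y$ over $F_y$, whose total space has dimension
\begin{equation}\label{eq_dim}
d_y=\sum_{s<t}a_sa_t(\delta_{i_s,i_t}+h_{i_t,i_s}).
\end{equation}
In particular $\tF_y$ is smooth and irreducible, and
$\rH^{\rm odd}(\tF_y)=0$. The projection $\pi_y\colon\tF_y\to E_V$ is
projective. The \emph{Lusztig sheaves} are
$$
\calL_y=\pi_{y*}\uk_{\tF_y},\qquad \dL_y=\calL_y[d_y].
$$

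\subsection{Reminder on parity sheaves}
An equivariant complex $\calF$ is \emph{even} if $\calH^n(\calF)$ and
$\calH^n(\bbD\calF)$ vanish for all odd $n$. It is \emph{parity} if it
has the form $\calF'\oplus\calF''[1]$ with $\calF'$, $\calF''$ even.
Direct summands and external products of even complexes are even. Since
$\bbD\calL_y=\calL_y[2d_y]$, the complex $\calL_y$ is even exactly when
the fibres of $\pi_y$ have no odd cohomology.

The stabilizer of $x\in E_V$ is the group of units of the algebra
$\End(x)$, an extension of a product of general linear groups by a
unipotent group. So it is connected, and its classifying space has no odd
cohomology. Hence the following results apply to $E_V$, and also to
$E_{V_1}\times E_{V_2}$ with the group $G_{V_1}\times G_{V_2}$, see
\cite[Sec.~2.1, Cor.~2.8, Thm.~2.12]{JMW}.
\begin{itemize}
\item[(P1)] If $\calF$ and $\calG$ are even, then $\Hom(\calF,\calG[1])=0$.
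Thus an extension of even complexes splits.
\item[(P2)] The bounded constructible equivariant derived category is
Krull--Schmidt. The support of an indecomposable parity complex is the
closure of an orbit $\calO$, its restriction to $\calO$ is $\uk_\calO[n]$
for some $n$, and the pair $(\calO,n)$ determines it up to isomorphism.
\end{itemize}
The complex attached to $(\calO_\lambda,\dim\calO_\lambda)$, when it
exists, is the \emph{parity sheaf} $\calE(\lambda)$.

\subsection{Restriction of Lusztig sheaves}\label{subs_res}
Fix a graded decomposition $V=V_1\oplus V_2$, with dimensions $\nu_1$,
$\nu_2$. Set
$$
B=\bigoplus_{i\to j}\Hom((V_1)_i,(V_2)_j),\qquad
C=\bigoplus_{i\in I}\Hom((V_1)_i,(V_2)_i).
$$
The representations preserving $V_2$ form the subspace
$E'=E_{V_1}\oplus E_{V_2}\oplus B$ of $E_V$. Let $\iota\colon E'\to E_V$ be
the inclusion and $\kappa\colon E'\to E_{V_1}\times E_{V_2}$ the projection.
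The restriction functor, normalized as in \cite{Ma1}, is
$$
\Res_{V_1,V_2}=\kappa_!\iota^*[\dim B-\dim C].
$$
For $y\in Y_\nu$ let $U(y)\subset Y_{\nu_1}\times Y_{\nu_2}$ consist of the
pairs $y_1=(i_1^{(b_1)}\cdots i_m^{(b_m)})$,
$y_2=(i_1^{(c_1)}\cdots i_m^{(c_m)})$ with $b_s+c_s=a_s$ for all $s$. For
such a pair set
$$
e(y_1,y_2)=\sum_sb_sc_s+\sum_{s<t}b_sc_t\,(i_s\cdot i_t).
$$
The next lemma is Lusztig's computation \cite[Sec.~9.2]{Lu}. As in
\cite[Sec.~3.8]{Ma1}, the splitting comes from parity.

\begin{lem}\label{lem_res}
Assume that $\calL_{y_1}$ and $\calL_{y_2}$ are even for all
$(y_1,y_2)\in U(y)$. Then $\kappa_!\iota^*\calL_y$ is even, and
$$
\Res_{V_1,V_2}(\dL_y)\simeq\bigoplus_{(y_1,y_2)\in U(y)}
\dL_{y_1}\boxtimes\dL_{y_2}[-e(y_1,y_2)].
$$
\end{lem}
\begin{proof}
By base change, $\kappa_!\iota^*\calL_y$ is the $!$-direct image of the
constant sheaf of $\pi_y^{-1}(E')$. A flag $\phi$ induces flags $\phi_1$ in
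$V/V_2=V_1$ and $\phi_2$ in $V_2$. Their types partition $\pi_y^{-1}(E')$
into $G_{V_1}\times G_{V_2}$-stable pieces $S(y_1,y_2)$, indexed by $U(y)$.
If we list the pieces by decreasing $\sum_s\dim(V^s\cap V_2)$, then each
initial union is closed.

Consider the fibre of $S(y_1,y_2)\to\tF_{y_1}\times\tF_{y_2}$ over a point
$((x_1,\phi_1),(x_2,\phi_2))$. Let $B^0\subset B$ and $C^0\subset C$ be the
subspaces of maps sending each step of $\phi_1$ into the corresponding
step of $\phi_2$. The flags which induce $\phi_1,\phi_2$ are the
$(1+u)(\phi_1\oplus\phi_2)$ with $u\in C/C^0$. For $z\in B$ we have
$$
(1-u)(x_1+x_2+z)(1+u)=x_1+x_2+(z+x_2u-ux_1).
$$
So the fibre is the kernel of the linear map
$$
B\oplus C/C^0\to B/B^0,\qquad (z,u)\mapsto z+x_2u-ux_1.
$$
This map is onto, as one sees by taking $u=0$. Hence $S(y_1,y_2)$ is a
vector bundle over $\tF_{y_1}\times\tF_{y_2}$, of rank
$$
\ell=\dim C/C^0+\dim B^0
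=\sum_{s<t}b_sc_t\delta_{i_s,i_t}+\sum_{s>t}b_sc_th_{i_s,i_t}.
$$
Therefore $\kappa_!\iota^*\calL_y$ is an iterated extension of the even
complexes $\calL_{y_1}\boxtimes\calL_{y_2}[-2\ell]$. By (P1) it is their
direct sum.

After normalization the shift of a summand is
$d_y-d_{y_1}-d_{y_2}-2\ell+\dim B-\dim C$. We have
$\dim B-\dim C=\sum_{s,t}b_sc_t(h_{i_s,i_t}-\delta_{i_s,i_t})$. By
\eqref{eq_dim}, the coefficient of $b_sc_t$ in the shift is therefore
$-i_s\cdot i_t$ for $s<t$, it is $-1$ for $s=t$, and it is $0$ for $s>t$.
\end{proof}

\subsection{Retracts of open subsets}

\begin{lem}\label{lem_retract}
Let $Y$ be a smooth irreducible variety and $X\subset Y$ a projective
subvariety. Assume that there are a Zariski open set $U\supset X$ of $Y$ and
a morphism $\rho\colon U\to X$ which is the identity on $X$. Then the
restriction map $\rH^*(Y)\to\rH^*(X)$ is onto.
\end{lem}
\begin{proof}
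Let $D\subset Y\times X$ be the closure of the graph of $\rho$, with
projections $p\colon D\to Y$ and $p'\colon D\to X$. The map $p$ is proper, and
it is an isomorphism over $U$. Given $\xi\in\rH^n(X)$, consider the class
$$
\eta=p_*(p'^*\xi\cap[D])\in\rH^{BM}_{2\dim Y-n}(Y)=\rH^n(Y).
$$
Proper direct images and cap products commute with restriction to open
sets. So $\eta|_U=\rho^*\xi$, and hence $\eta|_X=\xi$.
\end{proof}

\subsection{Even quivers}

\begin{thm}\label{thm_even}
The complex $\calL_y$ is even for every $\nu$ and every $y\in Y_\nu$.
\end{thm}
\begin{proof}
We use induction on $|\nu|$, the case $\nu=0$ being trivial. Let $x\in E_V$
have a nonempty fibre $X=\pi_y^{-1}(x)$, and let $\calO$ be the orbit of
$x$. We have to show that $\rH^{\rm odd}(X)=0$.

\emph{Suppose that $x$ is indecomposable.} By (Q), the orbit $\calO$ is
open and the stabilizer of $x$ is the group $\bbC^*$ of scalars. Thus
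$G_V/\bbC^*\to\calO$, $g\mapsto gx$, is an isomorphism. Scalars fix all
flags, so we have a morphism
$$
\rho\colon\pi_y^{-1}(\calO)\to X,\qquad(gx,\phi)\mapsto(x,g^{-1}\phi),
$$
which is the identity on $X$. By Lemma \ref{lem_retract}, $\rH^*(X)$ is a
quotient of $\rH^*(\tF_y)$, which vanishes in odd degrees.

\emph{Suppose that $x$ is decomposable.} Write $x=x_1\oplus x_2$ on
$V=V_1\oplus V_2$, where $x_1$ is an indecomposable summand $M_t$ of $x$
with $t$ maximal. Both $V_1$ and $V_2$ are nonzero, so
$\kappa_!\iota^*\calL_y$ is even by induction and Lemma \ref{lem_res}. By
(Q) we have $\Ext^1(x_1,x_2)=0$. Hence the affine space
$\kappa^{-1}(x_1,x_2)\simeq B$, which consists of extensions of $x_1$ by
$x_2$, lies in $\calO$. The cohomology sheaves of $\calL_y$ are locally
constant on $\calO$, so they are constant on this affine space. Since
$\rH^*_c(B)$ is one-dimensional and lies in degree $2\dim B$, we get
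$$
\rH^n(X)=\calH^n(\calL_y)_x\simeq
\rH_c^{n+2\dim B}(\kappa^{-1}(x_1,x_2),\calL_y)
=\calH^{n+2\dim B}(\kappa_!\iota^*\calL_y)_{(x_1,x_2)}.
$$
The last group is zero for odd $n$.
\end{proof}

\subsection{Existence of parity sheaves}
The following is a case of Reineke's theorem \cite[Thm.~2.2]{Re}.

\begin{lem}\label{lem_resol}
For each $\lambda\in\Lambda_V$ there is $y_\lambda\in Y_\nu$ such that
$\pi_{y_\lambda}$ has image $\overline{\calO_\lambda}$ and is bijective over
$\calO_\lambda$.
\end{lem}
\begin{proof}
List the vertices as $j_1,\dots,j_n$ so that each arrow points to an
earlier vertex. A representation of dimension $\mu$ preserves exactly one
flag of type $y(\mu)=(j_1^{(\mu_{j_1})}\cdots j_n^{(\mu_{j_n})})$. Let
$\calO_\lambda$ be the orbit of $P_1\oplus\dots\oplus P_N$, where $P_s$ is a
sum of copies of $M_s$. Let $y=y_\lambda$ be the concatenation of
$y(\dim P_1),\dots,y(\dim P_N)$. Then $\tF_y$ parametrizes the points
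$x\in E_V$ together with a chain of subrepresentations
$0=U^0\subset\dots\subset U^N=V$ such that $\dim U^s/U^{s-1}=\dim P_s$.

Let $W\subset\tF_y$ be the locus where $U^s/U^{s-1}\simeq P_s$ for all $s$.
It is nonempty, and it is open because $\Ext^1(P_s,P_s)=0$. So it is dense.
At a point of $W$ the chain splits, by the vanishing of $\Ext^1$ in (Q), so
$x\in\calO_\lambda$. By the vanishing of $\Hom$ in (Q), $U^s$ is then the sum
of the images of all morphisms from $M_1,\dots,M_s$ to $x$. Thus
$W\to\calO_\lambda$ is bijective, and $\pi_y$ has image
$\overline{\calO_\lambda}$. Finally, $\tF_y\setminus W$ is $G_V$-stable and
has smaller dimension than $\calO_\lambda$. So its image misses
$\calO_\lambda$.
\end{proof}

\begin{coro}\label{coro_basis}
\begin{itemize}
\item[(a)] Each $\calE(\lambda)$ exists and is a summand of
$\dL_{y_\lambda}$. The families $([\calE(\lambda)])$ and
$([\dL_{y_\lambda}])$, $\lambda\in\Lambda_V$, are $\calA$-bases of $K_\nu$.
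\item[(b)] The external product identifies $K_{\nu_1}\otimes_\calA K_{\nu_2}$
with the split Grothendieck group of
$\Par_{G_{V_1}\times G_{V_2}}(E_{V_1}\times E_{V_2})$.
\item[(c)] The functor $\Res_{V_1,V_2}$ preserves parity complexes.
\end{itemize}
\end{coro}
\begin{proof}
The complex $\dL_{y_\lambda}$ is parity by Theorem \ref{thm_even}. By Lemma
\ref{lem_resol} it is supported on $\overline{\calO_\lambda}$ and restricts
to $\uk[\dim\calO_\lambda]$ on $\calO_\lambda$. By (P2), one of its
indecomposable summands is $\calE(\lambda)$, and the others have smaller
supports. So the $[\calE(\lambda)]$ form a basis, and the
$[\dL_{y_\lambda}]$ are unitriangular with respect to it. This is (a).

The same reasoning shows that the classes of the
$\dL_{y_\lambda}\boxtimes\dL_{y_\mu}$ form a basis on
$E_{V_1}\times E_{V_2}$, which gives (b). For (c), note that
$\kappa_!\iota^*\calL_{y_\lambda}$ is even by Lemma \ref{lem_res} and Theorem
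\ref{thm_even}. So are its summands, and we conclude by (a).
\end{proof}

By (b) and (c), the restriction functors define an $\calA$-linear map
$\Res\colon K(\Par)\to K(\Par)\otimes_\calA K(\Par)$.

\subsection{The algebra $\bff$}
The $\bbQ(q)$-algebra $\bff=\bigoplus_\nu\bff_\nu$ has generators $\theta_i$,
$i\in I$, subject to the quantum Serre relations. Its coproduct $r$ is the
algebra homomorphism with $r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i$,
where $\bff\otimes\bff$ has the product
$$
(u_1\otimes u_2)(u_1'\otimes u_2')=q^{-\mu\cdot\mu'}u_1u_1'\otimes u_2u_2',
\qquad u_2\in\bff_\mu,\ u_1'\in\bff_{\mu'}.
$$
Our $q$ is the $v^{-1}$ of \cite{Lu}. Write $r_{\nu_1,\nu_2}$ for the component
of $r$ with values in $\bff_{\nu_1}\otimes\bff_{\nu_2}$. For $y\in Y_\nu$
consider the product of divided powers
$$
\theta_y=\theta_{i_m}^{(a_m)}\cdots\theta_{i_1}^{(a_1)}.
$$
The order is reversed because our flags start with a subrepresentation,
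whereas the first factor of $\Res$ is the quotient. By definition the
$\theta_y$ span $_\calA\bff$ over $\calA$. We have
$r(\theta_i^{(a)})=\sum_{b+c=a}q^{-bc}\theta_i^{(b)}\otimes\theta_i^{(c)}$ by
\cite[Lem.~1.4.2]{Lu}. Multiplying out gives
\begin{equation}\label{eq_r}
r_{\nu_1,\nu_2}(\theta_y)=\sum_{(y_1,y_2)\in U(y)}
q^{-e(y_1,y_2)}\theta_{y_1}\otimes\theta_{y_2}.
\end{equation}
We need two algebraic properties of $\bff$. They are the nondegeneracy of
Lusztig's form and the PBW theorem, see
\cite[Lem.~1.2.15, Sec.~33.1, Sec.~40.2]{Lu}.
\begin{itemize}
\item[(F1)] If $|\nu|\geqslant2$ and $u\in\bff_\nu$ is killed by all
$r_{\nu_1,\nu_2}$ with $\nu_1,\nu_2\ne0$, then $u=0$.
\item[(F2)] The dimension of $\bff_\nu$ is the number of ways to write $\nu$
as an unordered sum of positive roots.
\end{itemize}

\subsection{Coalgebra structure on $K(\Par)$}

\begin{proof}[Proof of Theorem \ref{thm_main}]
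The classes $[\dL_y]$, $y\in Y_\nu$, span $K_\nu$ by Corollary
\ref{coro_basis}. We show by induction on $|\nu|$ that there is an
$\calA$-linear map
$$
\beta_\nu\colon K_\nu\to{}_\calA\bff_\nu,\qquad[\dL_y]\mapsto\theta_y.
$$
If $|\nu|\leqslant1$, then $E_V$ is a point, each $\dL_y$ is $\uk$, and all
the $\theta_y$ are equal, so this is clear. Let $|\nu|\geqslant2$ and suppose
that $\sum_yc_y[\dL_y]=0$ with $c_y\in\calA$. For $\nu_1,\nu_2\neq0$, Lemma
\ref{lem_res} and \eqref{eq_r} give
$$
r_{\nu_1,\nu_2}\Big(\sum_yc_y\theta_y\Big)
=(\beta_{\nu_1}\otimes\beta_{\nu_2})\Res_{V_1,V_2}
\Big(\sum_yc_y[\dL_y]\Big)=0.
$$
So $\sum_yc_y\theta_y=0$ by (F1), and $\beta_\nu$ is well defined.

The map $\beta_\nu$ is onto because the $\theta_y$ span $_\calA\bff_\nu$. Its
source is free of rank $\#\Lambda_V$, and $\#\Lambda_V=\dim\bff_\nu$ by (Q)
and (F2). Hence it is also injective.

Put $\beta_\calA=\bigoplus_\nu\beta_\nu$. By Lemma \ref{lem_res} and
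\eqref{eq_r}, this isomorphism carries $\Res$ to $r$. In particular $\Res$ is
coassociative, with counit the projection to $K_0=\calA$, and $\beta_\calA$
is an isomorphism of coalgebras. The remaining assertions follow from
Corollary \ref{coro_basis}.
\end{proof}

\section{KLR-algebras}
Here we prove \cite[Thm.~1.1]{Ma1}. That paper deduces it from the
characteristic zero theorem of Varagnolo--Vasserot \cite{VV} and Rouquier
\cite{Ro2}. We take the generators and the count of graded dimensions from
\cite{VV,Ro2}, and observe that they suffice over any field.

\subsection{The polynomial representation}
Set $m=|\nu|$. Let $I^\nu\subset Y_\nu$ be the set of words
$\ui=(i_1\cdots i_m)$ with all exponents equal to $1$, and let $s_l\ui$ be
$\ui$ with the letters $l$ and $l+1$ exchanged. Set
$\Pol_\ui=\bfk[x_1,\dots,x_m]$ and $\Pol=\bigoplus_{\ui\in I^\nu}\Pol_\ui$. We
use the basis theorem for the KLR-algebra $R=R_{\nu,\bfk}$ in the following
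form, see \cite[Sec.~3.2]{Ro1} and \cite[Thm.~2.5]{KL}.
\begin{itemize}
\item[(R1)] $R$ is the subalgebra of $\End(\Pol)$ generated by the projections
$1_\ui$, the multiplications by the $x_l$, and the operators
$\tau_\ui(l)\colon\Pol_\ui\to\Pol_{s_l\ui}$ given by
$$
f\mapsto\frac{s_lf-f}{x_l-x_{l+1}}\ \text{ if }i_l=i_{l+1},\qquad
f\mapsto(x_l-x_{l+1})^{h_{i_l,i_{l+1}}}s_lf\ \text{ otherwise}.
$$
Their degrees are $0$, $2$ and $-i_l\cdot i_{l+1}$.
\item[(R2)] $1_\uj R1_\ui$ is a free graded $\Pol_\ui$-module. It has a basis
indexed by the permutations $w$ with $j_{w(s)}=i_s$ for all $s$, in degrees
$n_w=-\sum_{s<t,\ w(s)>w(t)}i_s\cdot i_t$.
\end{itemize}

\subsection{KLR-algebra and Yoneda algebra}
Put $\dL=\bigoplus_{\ui\in I^\nu}\dL_\ui$ and $\bfZ=\Ext^*_{G_V}(\dL,\dL)$. Let
$\calQ_V$ be the category of finite sums of shifts of summands of $\dL$.

\begin{thm}
The graded algebras $\bfZ$ and $R$ are isomorphic. The functor
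$\Ext^*_{G_V}(-,\dL)$ is an equivalence from $\calQ_V^{\rm op}$ to the category
of finitely generated graded projective $R$-modules.
\end{thm}
\begin{proof}
Identify $\rH^*_{G_V}(\tF_\ui)$ with $\Pol_\ui$ by sending the Chern class of
$V^l/V^{l-1}$ to $x_l$. Then $\bfZ$ acts on $\rH^*_{G_V}(E_V,\dL)=\Pol$.
Projections and cup products are induced by morphisms of complexes on $E_V$.
By adjunction, so are the pull-backs and Gysin maps along proper equivariant
maps of smooth varieties over $E_V$.

If $i_l=i_{l+1}$, forgetting $V^l$ defines a $\mathbb P^1$-bundle
$g\colon\tF_\ui\to\tF_y$, and $g^*g_*=\pm\tau_\ui(l)$. If $i_l\ne i_{l+1}$,
exchanging the two homogeneous lines of $V^{l+1}/V^{l-1}$ identifies $F_\ui$
with $F_{s_l\ui}$. The subbundles $\tF_\ui$ and $\tF_{s_l\ui}$ of
$E_V\times F_\ui$ meet in a subbundle, whose normal bundle in $\tF_{s_l\ui}$ has
Euler class $(x_l-x_{l+1})^{h_{i_l,i_{l+1}}}$. Restriction to this intersection
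followed by the Gysin map is $\tau_\ui(l)$. By \eqref{eq_dim}, in both cases the
element of $\bfZ$ obtained has degree $-i_l\cdot i_{l+1}$. So, for each $n$, the
image of $\bfZ^n$ in $\End(\Pol)$ contains $R^n$.

By adjunction and base change,
$$
\Ext^n_{G_V}(\dL_\ui,\dL_\uj)=
\rH^{G_V,BM}_{d_\ui+d_\uj-n}(\tF_\ui\times_{E_V}\tF_\uj).
$$
This fibre product is stratified by vector bundles $Z_w$ over the $G_V$-orbits
in $F_\ui\times F_\uj$, with $w$ as in (R2). The stabilizers of these orbits are
connected solvable groups of rank $m$. So the homology of $Z_w$ is a polynomial
ring in $m$ variables of degree $2$, starting in degree
$n=d_\ui+d_\uj-2\dim Z_w$.

A pair $s<t$ not inverted by $w$ contributes equally to $d_\ui$, $d_\uj$ and
$\dim Z_w$. An inverted pair contributes $\delta_{i_s,i_t}+h_{i_t,i_s}$,
$\delta_{i_s,i_t}+h_{i_s,i_t}$ and $2\delta_{i_s,i_t}$ respectively. Thus the
starting degree is $n_w$. The long exact sequences of the stratification and (R2)
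give $\dim\bfZ^n\leqslant\dim R^n<\infty$. Therefore the action on $\Pol$ maps
each $\bfZ^n$ isomorphically onto $R^n$.

The functor $\Ext^*_{G_V}(-,\dL)$ identifies the opposite of the category of
finite sums of shifts of $\dL$ with the category of finitely generated graded
free $R$-modules. Idempotents split by (P2), so the second assertion follows on
passing to direct summands.
\end{proof}

\end{document}
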